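\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\wideC}{\widehat{\CC}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[An elementary half-plane counterexample]
{An Elementary Counterexample to Nevanlinna's Half-Plane Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\HH$ be the upper half-plane. He and Zhang showed that a meromorphic function on $\CC$ can have only real zeros, one-points, and poles without being of bounded type in $\HH$. We give a short elementary proof of their theorem. The example is an infinite product of rational factors built from Chebyshev polynomials. The proof needs no modular function, Farey geometry, conformal mapping, or reflection.
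\end{abstract}

\maketitle

\section{Introduction}

Write $\HH$ for the half-plane $\operatorname{Im}z>0$. A meromorphic function on $\HH$ is of \emph{bounded type}, or lies in the Nevanlinna class $N(\HH)$, if it equals $h_1/h_2$ for some bounded holomorphic functions $h_1$ and $h_2\not\equiv0$. The question below arose from Nevanlinna's memoir \cite{Nev25} and is recorded as \cite[Question~2]{EKS26}.

\begin{ques}[Nevanlinna]\label{ques:nevanlinna}
If $F$ is meromorphic in the whole plane and misses three points of $\wideC$ on $\HH$, does it follow that $F|_\HH\in N(\HH)$?
\end{ques}

The main contributions, in order of appearance, are these.

\begin{itemize}
\item In 1925, Nevanlinna \cite{Nev25} obtained a positive answer for $F$ of finite order.

\item In 1961, Ostrovskii \cite{Ost61} relaxed finite order to the condition $\int_1^\infty r^{-2}\log^+T(r,F)\dd r<\infty$ on the Nevanlinna characteristic.

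\item In April 2026, Eremenko, Kulikov, and Sodin \cite{EKS26} treated functions that omit three values in a neighborhood of $\overline\HH$. They found the sharp condition on the width of the neighborhood that forces bounded type.

\item In August 2026, He and Zhang \cite{HZ26} answered the question in the negative. They compose the modular function with a Riemann map onto a domain bounded by Farey edges and reflect the result in $\RR$. Unbounded type comes from orbit counting and Green-function estimates. Tang, Cui, He, Hu, Li, Wang, and Yu \cite{TCH26} worked in the same framework and showed in addition that the $a$-points violate the Blaschke condition for every $a\notin\{0,1,\infty\}$.

\item In October 2026, Eremenko \cite{Ere26} parametrized a class of functions containing both examples by subtrees of the tree dual to the Farey tessellation. He also proved that its members are limits of rational functions of the same class.
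\end{itemize}

Our aim is to prove the theorem of He and Zhang by elementary means.

\begin{thm}[He--Zhang]\label{thm:main}
Some nonconstant meromorphic function $F$ on $\CC$ satisfies both $F^{-1}(\{0,1,\infty\})\subset\RR$ and $F|_\HH\notin N(\HH)$.
\end{thm}

Beyond basic real and complex analysis, we use three textbook results: the Weierstrass approximation theorem, the equidistribution of an irrational rotation, and the integrability of $\log|h|$ on the boundary for a bounded holomorphic $h\not\equiv0$. No result of the papers listed above enters the proof.

\medskip
\noindent\textbf{Sketch of our construction.}
Suppose that the real rational function $R=A/(A+B)$ has only real zeros, one-points, and poles. For polynomials $P$ and $T$ we have
\[
R\Bigl(1+\frac{PB}{T}\Bigr)+(1-R)\Bigl(1-\frac{PA}{T}\Bigr)=1.
\]
Take for $T$ a Chebyshev polynomial of high degree on a distant interval $I$, and choose $P$ with $|PA|,|PB|<1$ on $I$. Then $T$, $T+PB$, and $T-PA$ have all their zeros in $I$. So the first summand is a new rational function with only real zeros, one-points, and poles, and it is close to $R$ away from $I$. On $I$, both $\log|R|$ and $\log|1-R|$ receive an oscillating increment of asymptotic mean zero, and this raises the sum of their $L^1$ norms. Repeating the step makes that sum as large as we please. We do this on a sequence of intervals tending to infinity and pass to the limit.

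Two features of this plan come from earlier work on the problem. Running finitely many steps of a divergent process on each of a sequence of disjoint intervals is the diagonal scheme of \cite{HZ26}, and the logarithmic integral on $\RR$ detects unbounded type in \cite{EKS26}. Locating zeros by sign alternation is Chebyshev's classical argument. Oscillating corrections that are negligible inside a domain but produce a definite gain on its boundary are familiar from the constructions of inner functions by Aleksandrov \cite{Ale82} and L{\o}w \cite{Low82}.

\medskip
\noindent\textbf{Notation.}
A rational function is \emph{admissible} if it has real coefficients and takes none of the values $0,1,\infty$ on $\CC\setminus\RR$. Put
\[
L(w)=\bigl|\log|w|\bigr|+\bigl|\log|1-w|\bigr|.
\]
With the value $+\infty$ at $0,1,\infty$, this is a continuous map $\wideC\to[0,\infty]$. For $r>0$ and $g$ meromorphic on $\CC$, set
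\[
D_r=\{z:|z|\le r\},\qquad I_r=[r+1,r+3],\qquad
m_r(g)=\frac12\int_{I_r}L(g(x))\dd x.
\]
Logarithmic singularities are integrable, so $m_r(g)<\infty$ unless $g\equiv0$ or $g\equiv1$.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:log} bounds $m_r$ for functions of bounded type. Section~\ref{sec:average} proves an inequality for averages of a logarithm, and Section~\ref{sec:chebyshev} uses it to make $m_r$ large by Chebyshev perturbations. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main-proof}, and Section~\ref{sec:remarks} contains some comments.

\section{The logarithmic integral and the Nevanlinna class}\label{sec:log}

Let $h\not\equiv0$ be bounded and holomorphic in $\HH$. It is classical that $h(x)=\lim_{y\downarrow0}h(x+iy)$ exists for almost every real $x$, and that
\begin{equation}\label{eq:log-integral}
\int_\RR\frac{\bigl|\log|h(x)|\bigr|}{1+x^2}\dd x<\infty;
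\end{equation}
see \cite[Chapter~II, Sections~3--5]{Gar07}. This gives our test for bounded type.

\begin{prop}\label{prop:obstruction}
Let $F\not\equiv0,1$ be meromorphic on $\CC$. If $F|_\HH\in N(\HH)$, then $m_r(F)=O(r^2)$ as $r\to\infty$.
\end{prop}

\begin{proof}
Write $F=h_1/h_2$ in $\HH$ with $h_1,h_2$ bounded and holomorphic, so that $1-F=(h_2-h_1)/h_2$. Applying \eqref{eq:log-integral} to $h_1$, $h_2$, and $h_2-h_1$ shows that $L(F(x))/(1+x^2)$ is integrable over $\RR$. The claim follows because $1+x^2\le1+(r+3)^2$ on $I_r$.
\end{proof}

\section{An averaging inequality}\label{sec:average}

The gain at each step of the construction comes from the next estimate.

\begin{lem}\label{lem:average}
For $s\in\RR$ and $c\in[-1,1]$, let
\[
\Psi(s,c)=\frac1\pi\int_0^\pi
\left|\,s+\log\Bigl|1+\frac{c}{\cos t}\Bigr|\,\right|\dd t.
\]
Then $\Psi(s,c)\ge|s|$. If $|c|\ge\frac12$, then $\Psi(s,c)\ge|s|+\frac1{20}e^{-|s|}$.
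\end{lem}

\begin{proof}
For real $\alpha$ we have $2|\cos t-\cos\alpha|=|e^{it}-e^{i\alpha}|\,|e^{it}-e^{-i\alpha}|$. Take logarithms and integrate over a period. By rotation invariance, $\int_0^\pi\log|\cos t-\cos\alpha|\dd t$ is finite and independent of $\alpha$. Hence
\[
\xi(t)=\log|\cos t+c|-\log|\cos t|
\]
has integral zero over $[0,\pi]$. Choose $\sigma=\pm1$ with $\sigma s=|s|$. The identity $|y|=y+2y^-$, where $y^-=\max(-y,0)$, applied to $y=|s|+\sigma\xi(t)$ gives
\begin{equation}\label{eq:excess}
\Psi(s,c)=|s|+\frac2\pi\int_0^\pi\bigl(|s|+\sigma\xi(t)\bigr)^-\dd t\ \ge\ |s|.
\end{equation}

Now let $|c|\ge\frac12$ and put $\eta=\frac14e^{-|s|-1}$. If one of $|\cos t|$ and $|\cos t+c|$ is less than $\eta$, then the other exceeds $\frac14$. Thus $\xi(t)>|s|+1$ where $|\cos t|<\eta$, and $\xi(t)<-|s|-1$ where $|\cos t+c|<\eta$. Each of these two subsets of $[0,\pi]$ contains an interval of length $\eta$, since the cosine is $1$-Lipschitz and attains the values $0$ and $-c$. On one of them the integrand in \eqref{eq:excess} exceeds $1$. Therefore
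\[
\Psi(s,c)-|s|\ge\frac{2\eta}{\pi}=\frac{e^{-|s|}}{2\pi e}\ge\frac{e^{-|s|}}{20}.
\qedhere
\]
\end{proof}

Such averages will arise through equidistribution \cite{Wey16}: if $\theta/\pi$ is irrational, then the arithmetic means of $f(N\theta)$ over $N=1,2,\dots$ converge to the mean of $f$, for every continuous $2\pi$-periodic $f\colon\RR\to\RR$. It follows that, for every integer $N_0\ge0$ and every continuous $\varphi\colon[-1,1]\to[0,\infty]$,
\begin{equation}\label{eq:weyl}
\liminf_{K\to\infty}\frac1K\sum_{N=N_0+1}^{N_0+K}\varphi(\cos N\theta)
\ge\frac1\pi\int_0^\pi\varphi(\cos t)\dd t.
\end{equation}
Indeed, take $f(t)=\min(\varphi(\cos t),k)$ and let $k\to\infty$ by monotone convergence.

\section{Chebyshev perturbations}\label{sec:chebyshev}

Fix $r>0$. For $N\ge1$, let $T_N$ be the Chebyshev polynomial of the interval $I_r$, defined by
\[
T_N(r+2+\cos\theta)=\cos N\theta.
\]
It has degree $N$ and leading coefficient $2^{N-1}$, and all its zeros lie in $I_r$. Since $I_r$ is at distance $1$ from $D_r$, we have $|T_N|\ge2^{N-1}$ on $D_r$.

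Given an admissible $R$, write $R=A/(A+B)$ with coprime real polynomials $A$ and $B$. The function $\max(|A|,|B|)$ is continuous and positive, so the Weierstrass theorem provides a real polynomial $P$ with $\frac12<P\max(|A|,|B|)<1$ on $I_r$. The polynomials $a=PB$ and $b=-PA$ then satisfy
\begin{equation}\label{eq:ab}
Ra+(1-R)b\equiv0,\qquad \tfrac12<\max(|a|,|b|)<1\quad\text{on }I_r.
\end{equation}
Define $R_N$ by either of the formulas
\begin{equation}\label{eq:perturbation}
R_N=R\Bigl(1+\frac a{T_N}\Bigr),\qquad
1-R_N=(1-R)\Bigl(1+\frac b{T_N}\Bigr),
\end{equation}
which are equivalent by \eqref{eq:ab}. Note that $a$ and $b$ do not depend on $N$.

\begin{lem}\label{lem:admissible}
The function $R_N$ is admissible for all large $N$. The factors $1+a/T_N$ and $1+b/T_N$ tend to $1$ uniformly on $D_r$ as $N\to\infty$.
\end{lem}

\begin{proof}
Let $N>\max(\deg a,\deg b)$. At the points $r+2+\cos(j\pi/N)$, $0\le j\le N$, we have $T_N=(-1)^j$ and $|a|,|b|<1$. So $T_N+a$ and $T_N+b$ each change sign $N$ times in $I_r$. Having degree $N$, they have no zeros elsewhere. Thus neither factor has a zero or pole in $\CC\setminus\RR$, and $R_N$ is admissible by \eqref{eq:perturbation}. The convergence follows from $|T_N|\ge2^{N-1}$ on $D_r$.
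\end{proof}

On $I_r$, by contrast, the effect of the perturbation persists as $N\to\infty$.

\begin{lem}\label{lem:gain}
For every integer $N_0\ge0$,
\[
\sup_{N>N_0}m_r(R_N)\ge m_r(R)+\tfrac1{20}e^{-m_r(R)}.
\]
\end{lem}

\begin{proof}
For all but countably many $x=r+2+\cos\theta\in I_r$, the number $\theta/\pi$ is irrational and $w=R(x)$ is different from $0,1,\infty$. Fix such an $x$. Then $a(x)\ne0$, and
\[
\varphi(u)=L\Bigl(w\Bigl(1+\frac{a(x)}u\Bigr)\Bigr)
\]
is a continuous map $[-1,1]\to[0,\infty]$ with $L(R_N(x))=\varphi(\cos N\theta)$. By \eqref{eq:ab}, we have $1-w(1+a(x)/u)=(1-w)(1+b(x)/u)$. Hence \eqref{eq:weyl} gives
\begin{align*}
\liminf_{K\to\infty}\frac1K\sum_{N=N_0+1}^{N_0+K}L(R_N(x))
&\ge\Psi\bigl(\log|w|,a(x)\bigr)+\Psi\bigl(\log|1-w|,b(x)\bigr)\\
&\ge L(w)+\tfrac1{20}e^{-L(w)}.
\end{align*}
The second inequality follows from Lemma~\ref{lem:average}: both $|a(x)|$ and $|b(x)|$ are less than $1$, one of them exceeds $\frac12$, and each of the two logarithms has absolute value at most $L(w)$. Now average over $x\in I_r$. By Fatou's lemma,
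\[
\sup_{N>N_0}m_r(R_N)\ge m_r(R)+\frac1{20}\cdot\frac12\int_{I_r}e^{-L(R(x))}\dd x,
\]
and Jensen's inequality for the exponential function finishes the proof.
\end{proof}

The gain stays away from zero as long as $m_r$ is bounded. This allows us to make $m_r$ arbitrarily large. Below, a quotient of rational functions is evaluated after common factors have been cancelled.

\begin{prop}\label{prop:large}
Let $R$ be admissible and let $r,\varepsilon,M>0$. There is an admissible $S$ with $m_r(S)>M$ such that
\begin{equation}\label{eq:close}
\Bigl|\frac SR-1\Bigr|<\varepsilon
\quad\text{and}\quad
\Bigl|\frac{1-S}{1-R}-1\Bigr|<\varepsilon
\qquad\text{on }D_r.
\end{equation}
\end{prop}

\begin{proof}
Let $\mathcal U$ be the set of admissible $S$ satisfying \eqref{eq:close}; it contains $R$. Suppose that $\mu=\sup_{S\in\mathcal U}m_r(S)$ is finite. Take any $S\in\mathcal U$ and form its perturbations $S_N$ as in \eqref{eq:perturbation}. The inequalities \eqref{eq:close} are strict and $D_r$ is compact, so Lemma~\ref{lem:admissible} shows that $S_N\in\mathcal U$ for all large $N$. Lemma~\ref{lem:gain} then gives
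\[
\mu\ge m_r(S)+\tfrac1{20}e^{-\mu}.
\]
Taking the supremum over $S$ yields $\mu\ge\mu+\frac1{20}e^{-\mu}$, which is impossible.
\end{proof}

\section{Proof of the main theorem}\label{sec:main-proof}

It remains to apply Proposition~\ref{prop:large} on larger and larger disks.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with the admissible function $F_0(z)=z$. For $n\ge1$, let $F_n$ be the function $S$ supplied by Proposition~\ref{prop:large} for
\[
R=F_{n-1},\qquad r=3n,\qquad \varepsilon=2^{-n},\qquad M=n^3.
\]
By \eqref{eq:close}, for each $n\ge1$ the products
\[
U_n=\prod_{k>n}\frac{F_k}{F_{k-1}},\qquad
V_n=\prod_{k>n}\frac{1-F_k}{1-F_{k-1}}
\]
converge uniformly to zero-free holomorphic functions in the disk $|z|<3n+3$. Since $\bigl|\log|u|\bigr|\le2|u-1|$ when $|u-1|\le\frac12$, they satisfy
\begin{equation}\label{eq:tails}
\bigl|\log|U_n|\bigr|\le1,\qquad \bigl|\log|V_n|\bigr|\le1.
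\end{equation}
In this disk, away from the poles of $F_n$, we have $F_k\to F_nU_n$ and $1-F_k\to(1-F_n)V_n$ as $k\to\infty$. As $n$ is arbitrary, the limit of the $F_k$ is a meromorphic function $F$ on $\CC$, and
\begin{equation}\label{eq:limit}
F=F_nU_n,\qquad 1-F=(1-F_n)V_n\qquad\text{for }|z|<3n+3.
\end{equation}

Each $F_n$ is admissible, so \eqref{eq:limit} shows that $F^{-1}(\{0,1,\infty\})\subset\RR$. In particular, $F\not\equiv0,1$. The interior of $I_{3n}=[3n+1,3n+3]$ lies in the disk where \eqref{eq:tails} and \eqref{eq:limit} hold. Therefore
\[
m_{3n}(F)\ge m_{3n}(F_n)-2>n^3-2\qquad(n\ge1).
\]
By Proposition~\ref{prop:obstruction}, $F|_\HH\notin N(\HH)$. Since constants belong to $N(\HH)$, the function $F$ is nonconstant.
\end{proof}

\section{Further remarks}\label{sec:remarks}

The numbers $n^3$ may be replaced by any larger ones, so the means $m_{3n}(F)$ can grow faster than any prescribed sequence. Also $F(\overline z)=\overline{F(z)}$, so $F$ is of unbounded type in the lower half-plane too. By Nevanlinna's theorem \cite{Nev25}, its order is infinite.

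The modular constructions give information that goes beyond Theorem~\ref{thm:main}. Their singular values lie in $\{0,1,\infty\}$, as noted in \cite{Ere26}, and the example of \cite{TCH26} fails the Blaschke condition for every other value. We make neither claim for the function constructed here.

\begin{thebibliography}{99}

\bibitem{Ale82}
A.~B. Aleksandrov, \emph{The existence of inner functions in a ball} (Russian), Mat. Sb. \textbf{118(160)} (1982), 147--163.

\bibitem{Ere26}
A.~Eremenko, \emph{On a class of meromorphic functions with three singular values}, arXiv:2610.40202 (2026).

\bibitem{EKS26}
A.~Eremenko, A.~Kulikov, and M.~Sodin, \emph{When a meromorphic function that omits three values is of bounded type}, arXiv:2604.06136 (2026).

\bibitem{Gar07}
J.~B. Garnett, \emph{Bounded Analytic Functions}, revised first ed., Graduate Texts in Mathematics 236, Springer, New York, 2007.

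\bibitem{HZ26}
Y.~He and T.~Zhang, \emph{A counterexample to Nevanlinna's century-old half-plane problem}, arXiv:2608.24829 (2026).

\bibitem{Low82}
E.~L{\o}w, \emph{A construction of inner functions on the unit ball in $\CC^p$}, Invent. Math. \textbf{67} (1982), 223--229.

\bibitem{Nev25}
R.~Nevanlinna, \emph{\"Uber die Eigenschaften meromorpher Funktionen in einem Winkelraum}, Acta Soc. Sci. Fenn. \textbf{50} (1925), no.~12.

\bibitem{Ost61}
I.~V. Ostrovskii, \emph{On the relation of the growth of a meromorphic function to the distribution of its values according to their arguments} (Russian), Izv. Akad. Nauk SSSR Ser. Mat. \textbf{25} (1961), 277--328.

\bibitem{TCH26}
Q.~Tang, B.~Cui, W.~He, T.~Hu, Y.~Li, K.~Wang, and Z.~Yu, \emph{Three omitted values and non-Blaschke point divisors in half-planes}, arXiv:2608.26062 (2026).

\bibitem{Wey16}
H.~Weyl, \emph{\"Uber die Gleichverteilung von Zahlen mod.\ Eins}, Math. Ann. \textbf{77} (1916), 313--352.

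\end{thebibliography}

\end{document}
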